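\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}

\begin{document}

\title[The Pl\"unnecke-Ruzsa inequality for arbitrary sets]{The Pl\"unnecke-Ruzsa inequality for arbitrary subsets of locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 22B05, 28A05}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and de Roton proved the Pl\"unnecke-Ruzsa inequality for $K$-analytic subsets of compact abelian groups, and left open whether it holds for arbitrary sets with the inner Haar measure. We prove that it does, in every locally compact abelian group, for the outer as well as the inner measure, and with the iterated sumset replaced by its closure. In connected groups we also improve the bound. Finally, we settle the question of the same authors on classes of Haar measurable sets that contain the Borel sets and are stable under addition, by determining the groups that have such a class. In the compact case these are exactly the metrizable groups.
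\end{abstract}
\maketitle

\section{Introduction}

If adding a set $B$ to a finite set $A$ does not enlarge $A$ by much, then all iterated sums and differences of $B$ are small. This is the content of the Pl\"unnecke-Ruzsa inequality.

\begin{theorem}\label{thm:finite}
If finite non-empty sets $A,B$ in an abelian group satisfy $|A+B|\le\alpha|A|$, then $|mB-nB|\le\alpha^{m+n}|A|$ for all integers $m,n\ge0$.
\end{theorem}

The theorem is due to Pl\"unnecke \cite{Pl} for $n=0$ and to Ruzsa \cite{R89} in general. Petridis \cite{Pe} found a short proof, and an entropic approach to such inequalities was recently given in \cite{NNZ}.

Several versions with a measure in place of the cardinality are known. Ruzsa \cite{R97} extended Pl\"unnecke's inequality to compact sets in the setting of locally compact abelian groups; see the account in \cite[\S2.2]{FMZ}. Bj\"orklund and Fish \cite{BF} and Bulinski and Fish \cite{BuF} treated measure-preserving actions of countable abelian groups. The work closest to ours is that of Candela, Gonz\'alez-S\'anchez and de Roton \cite{CGR}. Their main result is the following.

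\begin{theorem}[{\cite[Theorem 1.3]{CGR}}]\label{thm:CGR}
In a compact abelian group with Haar measure $\mu$, any $K$-analytic sets $A,B$ with $0<\mu(A+B)\le\alpha\mu(A)$ satisfy $\mu(mB-nB)\le\alpha^{m+n}\mu(A)$ for all $m,n\ge0$.
\end{theorem}

They also showed that $A$ may be arbitrary if the inner measure is used \cite[Theorem 5.1]{CGR}, and they raised two problems. The first is whether $B$ may be arbitrary too. Their proof approximates $mB-nB$ by sets $mC-nC$ with $C\subset B$ compact, and they showed that this is impossible for certain Bernstein sets $B$ \cite[Proposition 5.4]{CGR}. The second problem is whether the Borel sets always lie in a class of Haar measurable sets that is stable under addition \cite[Question 5.8]{CGR}. In this paper we solve both problems.

Let us fix some notation. Throughout, $G$ is a locally compact Hausdorff abelian group and $\mu$ is a Haar measure on $G$. The inner and outer measures of $S\subset G$ are
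\[
\mu_*(S)=\sup\{\mu(C):C\subset S\text{ compact}\},\qquad
\mu^*(S)=\inf\{\mu(U):U\supset S\text{ open}\}.
\]
We call $S$ \emph{Haar measurable} if $\mu_*(S\cap C)=\mu^*(S\cap C)$ for every compact set $C$. We write $\ov S$ for the closure of $S$, and put $0B=\{0\}$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact abelian group, let $\nu$ be either $\mu_*$ or $\mu^*$, and let $A,B$ be arbitrary subsets of $G$ such that
\begin{equation}\label{eq:hyp}
0<\nu(A+B)\le\alpha\,\nu(A)<\infty.
\end{equation}
Then $\ov B$ is compact, and for all integers $m,n\ge0$ we have
\[
\mu\big(\,\ov{mB-nB}\,\big)\le\alpha^{m+n}\,\nu(A).
\]
\end{theorem}

With $G$ compact and $\nu=\mu_*$, this solves the first problem in a strong form: a hypothesis on inner measures controls the measure of the closure of $mB-nB$, and hence its outer measure. Neither Haar measurable subsets $B$ of $\mb T=\mb R/\mb Z$ nor Borel subsets $B$ of non-metrizable compact groups were covered in general by \cite{CGR}.

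The bound can be improved when $G$ has no large proper compact subgroups. Let $\eta(G)$ be the supremum of $\mu(H)$ over the compact subgroups $H\ne G$. Such a subgroup is open if it has positive measure, so $\eta(G)=0$ when $G$ is connected.

\begin{theorem}\label{thm:conn}
In the setting of Theorem \ref{thm:main}, put $\theta=\nu(A)/\mu(G)$, so that $\theta=0$ if $G$ is not compact. If $\theta<1$, then for all $m,n\ge0$ we have
\begin{equation}\label{eq:conn}
\mu\big(\,\ov{mB-nB}\,\big)\le\frac{\alpha^{m+n}-1}{1-\theta}\,\nu(A)+\eta(G).
\end{equation}
If $n=0$ and $\alpha^m\theta<1$, then the denominator $1-\theta$ can be omitted.
\end{theorem}

The last assertion extends \cite[Theorem 1.4]{CGR}, which concerns sums only. For connected $G$, the bound \eqref{eq:conn} is strictly smaller than $\alpha^{m+n}\nu(A)$ whenever the latter is less than the trivial bound $\mu(G)$. In $\mb R$ it is asymptotically sharp as $\alpha\to1$, as shown by $A=[0,1]$ and $B=[0,\alpha-1]$.

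The lemma of Petridis that underlies Theorem \ref{thm:finite} also holds for arbitrary sets, with no loss in the constant.

\begin{theorem}\label{thm:subset}
In the setting of Theorem \ref{thm:main}, there is a set $A'\subset A$ with $\nu(A')>0$ such that
\[
\nu(A'+\ov B+C)\le\alpha\,\nu(A'+C)\qquad\text{for every }C\subset G.
\]
In particular $\nu(A'+m\ov B)\le\alpha^m\nu(A')$ for all $m\ge0$. If $\nu=\mu_*$, then $A'$ can be taken to be $\sigma$-compact.
\end{theorem}

For comparison, the corresponding statements for compact sets in \cite{R97} and \cite[Theorem 2.5]{CGR} lose factors $1+\epsilon$.

Theorem \ref{thm:main} is best possible in several respects. The positivity in \eqref{eq:hyp} is needed, by the Cantor set example in \cite[\S1]{CGR}. One cannot use $\mu^*$ in the hypothesis and $\mu_*$ in the conclusion, by \cite[Proposition 5.5]{CGR}. The exponent $m+n$ cannot be lowered (Remark \ref{rem:sharp}). Moreover, we show in Theorem \ref{thm:transfer} that the optimal bound for arbitrary sets is the same function of $\alpha,m,n$ as the optimal bound for finite sets.

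We turn to the second problem. Let $\addN$ be the least number of Lebesgue null subsets of $[0,1]$ whose union is not null. This is an uncountable cardinal.

\begin{theorem}\label{thm:class}
For a locally compact abelian group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some class of Haar measurable subsets of $G$ contains all Borel sets and is stable under addition.
\item[(ii)] The sum of a Borel set and a closed set in $G$ is always Haar measurable.
\item[(iii)] $G$ is discrete, or has a second countable open subgroup of index less than $\addN$.
\end{enumerate}
In particular, a compact abelian group satisfies \textup{(i)} if and only if it is metrizable.
\end{theorem}

Thus \cite[Question 5.8]{CGR} has a negative answer in every non-metrizable compact abelian group. No axioms beyond ZFC are used.

Section \ref{sec:ess} proves the inequalities for a substitute of $\mu(A+B)$ that depends only on the finite subsets of $B$. Section \ref{sec:arb} compares this quantity with $\nu(A+B)$ and deduces Theorems \ref{thm:main}, \ref{thm:conn} and \ref{thm:subset}. These two sections need no approximation by Lie groups and no descriptive set theory. Section \ref{sec:transfer} treats the optimal bound, and Section \ref{sec:class} proves Theorem \ref{thm:class}.

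\section{The case of essential sumsets}\label{sec:ess}

The following quantity measures the smallest set that contains every translate $E+b$, $b\in B$, up to a null set. Suprema over finite subsets are used in a similar way in \cite{BF}.

\begin{defn}
For a Borel set $E\subset G$ of finite measure and any set $B\subset G$, let
\[
\sigma(E,B)=\sup\{\mu(E+F):F\subset B\text{ finite}\}.
\]
\end{defn}

Note that $\sigma(E,B)$ is the limit of $\mu(E+F)$ along the directed family of finite sets $F\subset B$, and that it does not change when $E$ is altered by a null set. The aim of this section is the following result.

\begin{theorem}\label{thm:ess}
Let $E$ be a Borel set with $0<\mu(E)<\infty$, and let $B$ be a non-empty set with $\sigma(E,B)\le\alpha\mu(E)$. Then $\ov B$ is compact, and for all $m,n\ge0$ the set $D=\ov{mB-nB}$ satisfies $\mu(D)\le\alpha^{m+n}\mu(E)$. If $\theta=\mu(E)/\mu(G)<1$, then also
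\[
\mu(D)\le\frac{\alpha^{m+n}-1}{1-\theta}\,\mu(E)+\eta(G).
\]
\end{theorem}

For Borel sets $S,T$ of finite measure we write
\[
r_{S,T}(g)=\mu\big(S\cap(T+g)\big)=1_S*1_{-T}(g).
\]
This function is continuous, vanishes at infinity, and has integral $\mu(S)\mu(T)$; see \cite[\S1.1.6]{Ru}. Its continuity is what allows us to pass to closures.

\begin{lemma}\label{lem:basic}
Let $E$ be a Borel set with $0<\mu(E)<\infty$, and suppose that $\sigma(E,B)<\infty$. Then there is a Borel set $S$ with $\mu(S)=\sigma(E,B)$ such that $(E+b)\setminus S$ is null for every $b\in\ov B$. Moreover, $\ov B$ is compact and $\sigma(E,\ov B)=\sigma(E,B)$.
\end{lemma}

We call such a set $S$ an \emph{essential sumset} of $E$ and $B$.

\begin{proof}
Take finite sets $F_1\subset F_2\subset\dots\subset B$ with $\mu(E+F_k)\to\sigma(E,B)$, and let $S=\bigcup_k(E+F_k)$. Then $\mu(S)=\sigma(E,B)$, and for $b\in B$ we have
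\[
\mu\big(S\cup(E+b)\big)=\lim_k\mu\big(E+(F_k\cup\{b\})\big)\le\mu(S).
\]
Hence $B$ lies in the set of $g\in G$ for which $(E+g)\setminus S$ is null. This set equals $\{g:r_{S,E}(g)\ge\mu(E)\}$, so it is compact and contains $\ov B$. It follows that $\ov B$ is compact and that $\sigma(E,\ov B)\le\mu(S)$.
\end{proof}

Next we adapt the argument of Petridis \cite{Pe}. The additional point to be proved is that an extremal subset of $E$ exists.

\begin{theorem}\label{thm:petridis}
Let $E,B$ be as in Theorem \ref{thm:ess}. Then there is a Borel set $X\subset E$ with $\mu(X)>0$ such that $\sigma(X,B+C)\le\alpha\,\sigma(X,C)$ for every $C\subset G$.
\end{theorem}

\begin{proof}
For Borel sets $Y\subset E$ let $\Phi(Y)=\sigma(Y,B)-\alpha\mu(Y)$, and let $\phi=\inf_Y\Phi(Y)$. We have $-\alpha\mu(E)\le\phi\le\Phi(E)\le0$. We claim that $\Phi(X)=\phi$ for some $X$ of positive measure. If $\phi=0$ we can take $X=E$, so assume that $\phi<0$.

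For finite $F$ we have $(Y\cup Z)+F=(Y+F)\cup(Z+F)$ and $(Y\cap Z)+F\subset(Y+F)\cap(Z+F)$. Taking measures and then the limit over $F\subset B$, we obtain $\Phi(Y\cup Z)+\Phi(Y\cap Z)\le\Phi(Y)+\Phi(Z)$. Since $\Phi(Y\cap Z)\ge\phi$, this gives
\begin{equation}\label{eq:subadd}
\Phi(Y\cup Z)-\phi\le(\Phi(Y)-\phi)+(\Phi(Z)-\phi).
\end{equation}
Also $|\mu(Y+F)-\mu(Z+F)|\le|F|\,\mu(Y\triangle Z)$. So $\Phi$ is a supremum of functions that are continuous for the pseudometric $\mu(Y\triangle Z)$, and is therefore lower semicontinuous.

Choose $Y_j$ with $\Phi(Y_j)\le\phi+2^{-j}$, and let $X_k=\bigcup_{j>k}Y_j$. By \eqref{eq:subadd} and lower semicontinuity we have $\Phi(X_k)\le\phi+2^{-k}$. The sets $X_k$ decrease to a set $X$, and lower semicontinuity gives $\Phi(X)=\phi$. As $\phi<0$, the set $X$ is not null. This proves the claim. In either case we have
\begin{equation}\label{eq:min}
\sigma(X,B)-\sigma(Y,B)\le\alpha\big(\mu(X)-\mu(Y)\big)\quad\text{for all Borel sets }Y\subset X.
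\end{equation}

Now let $C=\{c_1,\dots,c_k\}$ be finite, and put
\[
Z_i=\big\{x\in X:x+c_i\in X+\{c_1,\dots,c_{i-1}\}\big\}.
\]
Then $\mu(X+C)=\sum_i(\mu(X)-\mu(Z_i))$. For finite $F\subset B$, the set $Z_i+F+c_i$ is contained in $X+F+\{c_1,\dots,c_{i-1}\}$, so
\[
\mu(X+F+C)\le\sum_{i=1}^k\big(\mu(X+F)-\mu(Z_i+F)\big).
\]
Taking the limit over $F$ and applying \eqref{eq:min}, we get $\sigma(X,B+C)\le\alpha\mu(X+C)$. For an arbitrary set $C$, every finite subset of $B+C$ lies in $B+C'$ for some finite $C'\subset C$, and the theorem follows.
\end{proof}

To handle differences we need a form of Ruzsa's triangle inequality. Inequality \eqref{eq:tri} below comes from the usual convolution argument, as in \cite[Lemma 3.2]{Tao}. We refine it using Kneser's inequality \cite{Kn} (see also \cite[Theorem 1.1]{JT}), which states that non-empty compact sets $S,T\subset G$ satisfy
\begin{equation}\label{eq:kneser}
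\mu(S+T)\ge\min\big\{\mu(G),\ \mu(S)+\mu(T)-\eta(G)\big\}.
\end{equation}

\begin{lemma}\label{lem:tri}
Let $X$ be a Borel set with $0<\mu(X)<\infty$. Let $P,Q$ be non-empty sets such that $\sigma(X,P)$ and $\sigma(X,Q)$ are finite, and let $D=\ov{P-Q}$. Then
\begin{equation}\label{eq:tri}
\mu(X)\,\mu(D)\le\sigma(X,P)\,\sigma(X,Q).
\end{equation}
If $\delta=\mu(D)-\eta(G)$ is non-negative, then also
\begin{equation}\label{eq:tri2}
\mu(X)^2+\delta\,\mu(X)\Big(1-\frac{\mu(X)}{\mu(G)}\Big)\le\sigma(X,P)\,\sigma(X,Q).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic} the sets $\ov P,\ov Q$ are compact, so $D=\ov P-\ov Q$ is compact. Let $S,T$ be essential sumsets of $X$ with $P,Q$ respectively, and let $r=r_{S,T}$. The integral of $r$ is $\sigma(X,P)\sigma(X,Q)$.

Let $d=p-q$ with $p\in\ov P$ and $q\in\ov Q$, and let $u\in G$. Up to null sets, $S$ contains $X+p$ and $T+d+u$ contains $X+p+u$. Hence
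\begin{equation}\label{eq:shift}
r(d+u)\ge r_{X,X}(u)\qquad(d\in D,\ u\in G).
\end{equation}
Taking $u=0$ and integrating over $D$ gives \eqref{eq:tri}.

For $0<\tau<\mu(X)$, the set $L_\tau=\{u:r_{X,X}(u)\ge\tau\}$ is compact and contains $0$. By \eqref{eq:shift} we have $r\ge\tau$ on $D+L_\tau$, so \eqref{eq:kneser} gives
\[
\mu\{r\ge\tau\}\ge\min\{\mu(G),\ \delta+\mu(L_\tau)\}\ge\delta+\mu(L_\tau)-\frac{\delta\,\mu(L_\tau)}{\mu(G)}.
\]
The last step is trivial if $\mu(G)=\infty$, and otherwise follows from $(\mu(G)-\delta)(\mu(G)-\mu(L_\tau))\ge0$. Now integrate over $0<\tau<\mu(X)$. Since $\int_0^{\mu(X)}\mu(L_\tau)\ud\tau=\int r_{X,X}\ud\mu=\mu(X)^2$, we obtain \eqref{eq:tri2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ess}]
The set $\ov B$ is compact by Lemma \ref{lem:basic}, and $\alpha\ge1$ because $B\neq\emptyset$. Let $X$ be given by Theorem \ref{thm:petridis}. By induction we have $\sigma(X,jB)\le\alpha^j\mu(X)$ for all $j\ge0$. We apply Lemma \ref{lem:tri} with $P=mB$ and $Q=nB$. Inequality \eqref{eq:tri} gives $\mu(D)\le\alpha^{m+n}\mu(X)\le\alpha^{m+n}\mu(E)$. For the second bound we may assume that $\delta=\mu(D)-\eta(G)\ge0$, and then \eqref{eq:tri2} gives
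\[
\delta(1-\theta)\le\delta\Big(1-\frac{\mu(X)}{\mu(G)}\Big)\le(\alpha^{m+n}-1)\mu(X)\le(\alpha^{m+n}-1)\mu(E).\qedhere
\]
\end{proof}

\section{Extension to arbitrary sets}\label{sec:arb}

Let $\nu$ be $\mu_*$ or $\mu^*$, and let $A\subset G$ satisfy $\nu(A)<\infty$. We say that a Borel set $E$ \emph{represents} $A$ if $\mu(E)=\nu(A)$ and, in addition, $E\subset A$ in the case $\nu=\mu_*$, or $E\supset A$ in the case $\nu=\mu^*$. Such a set always exists: in the first case take a countable union of compact sets, and in the second a countable intersection of open sets.

\begin{lemma}\label{lem:rep}
If $E$ represents $A$, then $\sigma(E,C)\le\nu(A+C)$ for every $C\subset G$.
\end{lemma}

\begin{proof}
Let $F\subset C$ be finite. If $\nu=\mu_*$, then $E+F$ is a Borel subset of $A+C$ of finite measure, so $\mu(E+F)\le\mu_*(A+C)$ by inner regularity.

If $\nu=\mu^*$, let $U\supset A+C$ be open. For $c\in F$ the Borel set $E\cap(U-c)$ contains $A$, so its measure is at least $\mu^*(A)=\mu(E)$. Thus $(E+c)\setminus U$ is null. Hence $\mu(E+F)\le\mu(U)$, and we take the infimum over $U$.
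\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:conn}]
By \eqref{eq:hyp} we have $0<\nu(A)<\infty$ and $B\ne\emptyset$. Let $E$ represent $A$. Lemma \ref{lem:rep} gives
\[
\sigma(E,B)\le\nu(A+B)\le\alpha\nu(A)=\alpha\mu(E),
\]
and both results follow from Theorem \ref{thm:ess}.
\end{proof}

For the remaining statements we need an inequality opposite to that of Lemma \ref{lem:rep}. It holds once a suitable null set is removed from $E$, and the same null set serves for all $C$. The proof uses points of density, a familiar tool for sumsets in locally compact groups (see for instance \cite{Gr}).

\begin{lemma}\label{lem:density}
Every Borel set $E$ with $0<\mu(E)<\infty$ has a $\sigma$-compact subset $E_0$ with $\mu(E_0)=\mu(E)$ such that
\[
\mu_*(E_0+C)=\mu^*(E_0+C)=\sigma(E,C)\qquad\text{for every }C\subset G.
\]
\end{lemma}

\begin{proof}
There are continuous compactly supported functions $f_k\ge0$, each of integral $1$, such that $\|1_E*f_k-1_E\|_{L^1}\le2^{-k}$; see \cite[\S1.1.8]{Ru}. (This does not require $G$ to be metrizable.) Then $1_E*f_k\to1$ almost everywhere on $E$. Let $E_0\subset E$ be a $\sigma$-compact set of full measure on which this convergence holds everywhere.

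By Lemma \ref{lem:rep} we have $\sigma(E,C)=\sigma(E_0,C)\le\mu_*(E_0+C)$. It remains to show that $\mu^*(E_0+C)\le\sigma(E,C)$, and we may assume that the right side is finite. Let $S$ be an essential sumset of $E$ and $C$. For each $c\in C$ we have $1_S\ge1_{E+c}$ almost everywhere, so
\[
1_S*f_k(x+c)\ge1_E*f_k(x)\qquad\text{for every }x\in G.
\]
Therefore $E_0+C$ is contained in the Borel set on which $\liminf_k1_S*f_k\ge1$. By Fatou's lemma this set has measure at most $\liminf_k\int1_S*f_k\ud\mu=\mu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
Let $E$ represent $A$. By Lemmas \ref{lem:rep} and \ref{lem:basic} we have $\sigma(E,\ov B)\le\alpha\mu(E)$. Apply Theorem \ref{thm:petridis} to $E$ and $\ov B$ to obtain $X\subset E$, and then Lemma \ref{lem:density} to obtain $X_0\subset X$. Put $A'=X_0\cap A$.

If $\nu=\mu_*$, then $A'=X_0$ is $\sigma$-compact. If $\nu=\mu^*$, then $\mu(E)=\mu^*(A)\le\mu^*(A')+\mu(E\setminus X_0)$, so $\mu^*(A')=\mu(X_0)$. In both cases $X_0$ represents $A'$, and $\nu(A')=\mu(X)>0$. By Lemmas \ref{lem:rep} and \ref{lem:density}, for every set $C$ we have
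\[
\sigma(X,C)=\sigma(X_0,C)\le\nu(A'+C)\le\mu^*(X_0+C)=\sigma(X,C).
\]
Hence $\nu(A'+\ov B+C)=\sigma(X,\ov B+C)\le\alpha\sigma(X,C)=\alpha\nu(A'+C)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:conn}]
Suppose that $\alpha^m\theta<1$, and let $X,X_0$ be as in the last proof. Every non-empty compact set $Y\subset X_0$ satisfies
\[
\mu(Y+m\ov B)\le\sigma(X,m\ov B)\le\alpha^m\mu(X)<\mu(G).
\]
So \eqref{eq:kneser} gives $\mu(m\ov B)\le\alpha^m\mu(X)-\mu(Y)+\eta(G)$. We let $\mu(Y)$ tend to $\mu(X)$, and use $m\ov B=\ov{mB}$ and $\mu(X)\le\nu(A)$.
\end{proof}

\section{Extension of the optimal bound for finite sets}\label{sec:transfer}

For $\alpha>1$, let $F_{m,n}(\alpha)$ be the supremum of $|mB-nB|/|A|$ over all finite non-empty sets $A,B$ in abelian groups with $|A+B|<\alpha|A|$. Theorem \ref{thm:finite} gives $F_{m,n}(\alpha)\le\alpha^{m+n}$. The next result shows that any improvement of this estimate carries over to arbitrary sets.

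\begin{theorem}\label{thm:transfer}
Let $\nu$ be $\mu_*$ or $\mu^*$, and let $A,B\subset G$ satisfy $0<\nu(A+B)<\alpha\nu(A)<\infty$. Then $\mu(\ov{mB-nB})\le F_{m,n}(\alpha)\,\nu(A)$ for all $m,n\ge0$.
\end{theorem}

Since $G$ may be discrete, the factor $F_{m,n}(\alpha)$ is optimal for every $\alpha,m,n$. After a reduction to compact sets, the proof follows the discretization scheme of \cite[\S\S2--3]{CGR}.

\begin{proof}
As $F_{0,0}(\alpha)=1$, by Theorem \ref{thm:main} we may assume that $h=m+n\ge1$. Let $E$ represent $A$, and let $E_0$ be given by Lemma \ref{lem:density}. Choose a compact set $Y\subset E_0$ with $\alpha\mu(Y)>\nu(A+B)$. Then $\mu(Y)\le\nu(A)$ and
\[
\mu(Y+\ov B)\le\sigma(E,\ov B)=\sigma(E,B)\le\nu(A+B)<\alpha\mu(Y).
\]
So we may assume that $A$ and $B$ are compact. Passing to an open subgroup, we may also assume that $G$ is compactly generated.

By \cite[Theorem 9.6]{HR}, every neighbourhood of $0$ then contains a compact subgroup $H$ such that $G/H\cong\mb T^a\times\mb R^b\times Z$ with $Z$ discrete. Given $\epsilon>0$, by outer regularity we can choose $H$ with $\mu(A+H)\le\mu(A)+\epsilon$ and $\mu(A+B+H)<\alpha\mu(A)$. The image of $\mu$ is a Haar measure on $G/H$, and the theorem for the images of $A,B$ in $G/H$ gives $\mu(mB-nB)\le F_{m,n}(\alpha)(\mu(A)+\epsilon)$. It therefore suffices to treat $G=\mb T^a\times\mb R^b\times Z$.

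For a large integer $k$ let $\Lambda=(\frac1k\mb Z/\mb Z)^a\times(\frac1k\mb Z)^b\times Z$. Let $Q$ and $R_s$ be the images in $G$ of $[0,\frac1k)^{a+b}\times\{0\}$ and $[-\frac sk,\frac sk]^{a+b}\times\{0\}$ respectively. The translates of $Q$ by $\Lambda$ partition $G$. The finite sets $A_k=\Lambda\cap(A+R_1)$ and $B_k=\Lambda\cap(B+R_h)$ satisfy
\begin{equation}\label{eq:incl}
A\subset A_k+Q\subset A+R_2,\qquad A_k+B_k+Q\subset A+B+R_{h+2}.
\end{equation}
We also have $mB-nB\subset mB_k-nB_k+Q$. Indeed, let $d=\sum_{i=1}^h\pm b_i$ be an element of $mB-nB$, and let $\lambda\in\Lambda$ satisfy $d\in\lambda+Q$. Choose $\lambda_i\in\Lambda\cap(b_i+R_1)$ for $i\ge2$, and define $\lambda_1\in\Lambda$ by $\lambda=\sum_{i=1}^h\pm\lambda_i$, with the same signs. Then $\lambda_1-b_1\in R_h$, so all the $\lambda_i$ lie in $B_k$.

For compact $C$ and fixed $s$ we have $\mu(C+R_s)\to\mu(C)$ as $k\to\infty$. So for large $k$, \eqref{eq:incl} gives $|A_k+B_k|\mu(Q)<\alpha\mu(A)\le\alpha|A_k|\mu(Q)$. Consequently
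\[
\mu(mB-nB)\le|mB_k-nB_k|\,\mu(Q)\le F_{m,n}(\alpha)\,|A_k|\,\mu(Q)\le F_{m,n}(\alpha)\,\mu(A+R_2),
\]
and we let $k\to\infty$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $k=\lceil\alpha\rceil-1$, let $A=\{0\}$, and let $B$ be the standard basis of $(\mb Z/3\mb Z)^k$. If $k\ge m+n$, then $|mB-nB|\ge\binom km\binom{k-m}{n}$. Thus for fixed $m,n$ and $\alpha\to\infty$ we have
\[
(1-o(1))\frac{\alpha^{m+n}}{m!\,n!}\le F_{m,n}(\alpha)\le\alpha^{m+n}.
\]
This standard example shows that the exponent in Theorem \ref{thm:main} is optimal. We do not determine $F_{m,n}$ more precisely. We also leave open whether the denominator in \eqref{eq:conn} can be omitted when $m,n\ge1$ and $\alpha^{m+n}\theta<1$.
\end{remark}

\section{On classes of Haar measurable sets that are stable under addition}\label{sec:class}

In this section we prove Theorem \ref{thm:class}, beginning with the compact case.

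\subsection{Non-metrizable compact groups}
Holick\'y showed that a sum of two \v Cech-analytic sets need not be \v Cech-analytic \cite[Proposition 5.7]{CGR}. We borrow from his example the device of separating the pieces of a set by means of isolated points. We apply it to $\aleph_1$ null subgroups with non-measurable union, modelled on a standard example in $\{0,1\}^{\omega_1}$.

\begin{proposition}\label{prop:nonmet}
Let $G$ be a non-metrizable compact abelian group. Then there are a set $A\subset G$, which is the intersection of a closed set and an open set, and a closed subgroup $B$ of $G$, such that both $A+B$ and its complement have inner measure $0$.
\end{proposition}

\begin{proof}
The dual group $\widehat G$ is uncountable \cite[\S2.2.6]{Ru}. Take a maximal family of non-zero characters $\chi:G\to\mb T$ for which the sum $\Gamma_0$ of the cyclic groups $\langle\chi\rangle$ is direct. By maximality, $\Gamma_0$ meets every non-zero subgroup of $\widehat G$ non-trivially. If $\Gamma_0$ were countable, it would embed in a countable divisible group. This embedding would extend to a homomorphism on $\widehat G$, which would have to be injective, a contradiction. So the family is uncountable, and we can select distinct members $\chi_{\xi,k}$, indexed by ordinals $\xi<\omega_1$ and integers $k\ge0$.

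Define the compact groups
\[
L_\xi=\prod_{k\ge1}\chi_{\xi,k}(G),\qquad L=\prod_{\xi<\omega_1}L_\xi,\qquad M=\prod_{\xi<\omega_1}\chi_{\xi,0}(G),
\]
and let $\pi_\xi:G\to L_\xi$, $\pi:G\to L$ and $\rho:G\to M$ be the natural homomorphisms. The map $(\pi,\rho):G\to L\times M$ is surjective, because its dual is the inclusion of $\bigoplus\langle\chi_{\xi,k}\rangle$ in $\widehat G$. Each $L_\xi$ is infinite, so each subgroup $\ker\pi_\xi$ is null.

For each $\xi$ choose $e_\xi\in M$ whose $\xi$-th coordinate is non-zero and whose other coordinates are zero. Let
\[
A=\bigcup_{\xi<\omega_1}\{g\in G:\rho(g)=e_\xi,\ \pi_\xi(g)=0\},\qquad B=\ker\pi.
\]
The set $T=\{0\}\cup\{e_\xi:\xi<\omega_1\}$ is closed in $M$, and every $e_\xi$ is isolated in $T$. The complement of $A\cup\ker\rho$ in the closed set $\rho^{-1}(T)$ is the union of the relatively open sets $\{g:\rho(g)=e_\xi,\ \pi_\xi(g)\ne0\}$. Hence $A\cup\ker\rho$ is closed, and $A=(A\cup\ker\rho)\setminus\ker\rho$ has the required form. By the surjectivity of $(\pi,\rho)$ we have
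\[
A+B=\pi^{-1}(\pi(A))=\bigcup_{\xi<\omega_1}\ker\pi_\xi.
\]

It remains to show that every compact set $C$ of positive measure meets both $A+B$ and its complement. The function $1_C$ has countably many non-zero Fourier coefficients, and the corresponding characters generate a countable group $\Gamma$. The measure $1_C\ud\mu$ is invariant under the annihilator $\Gamma^\perp$. Its support $C_0\subset C$ is therefore also invariant under $\Gamma^\perp$, and $\mu(C_0)=\mu(C)>0$.

A character $\psi$ of $L$ vanishes on the closed subgroup $\pi(\Gamma^\perp)$ exactly when $\psi\circ\pi\in\Gamma$. There are countably many such $\psi$, and each depends on finitely many coordinates. So they all depend only on the coordinates in some countable set $J\subset\omega_1$. By duality, $\pi(\Gamma^\perp)$ contains every element of $L$ whose coordinates in $J$ are zero.

As $\bigcup_{\xi\in J}\ker\pi_\xi$ is null, there is $g\in C_0$ with $\pi_\xi(g)\ne0$ for all $\xi\in J$. By adding to $g$ an element of $\Gamma^\perp$, we can prescribe all the values $\pi_\xi(g)$ with $\xi\notin J$, while keeping the other values and staying in $C_0$. Making them all zero gives a point of $C$ in $A+B$, and making them all non-zero gives a point of $C$ outside $A+B$.
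\end{proof}

\subsection{Locally compact groups}
Metrizable groups with very many cosets of an open subgroup present a second obstruction. It comes from the following variant of a classical argument of Sierpi\'nski.

\begin{lemma}\label{lem:sierp}
There are $G_\delta$ sets $N_\xi\subset[0,1]$, $\xi<\addN$, such that the set $S=\bigcup_\xi N_\xi\times([0,1]\setminus N_\xi)$ is not Lebesgue measurable.
\end{lemma}

\begin{proof}
Take null sets $M_\xi$, $\xi<\addN$, whose union is not null. By the minimality of $\addN$, we can recursively choose null $G_\delta$ sets $N_\xi\supset M_\xi\cup\bigcup_{\zeta<\xi}N_\zeta$. Let $N=\bigcup_\xi N_\xi$, and suppose that $S$ is measurable.

The section $\{y:(x,y)\in S\}$ has measure $1_N(x)$. By Fubini's theorem $N$ is measurable, and $S$ and $N$ have the same measure $s>0$. On the other hand, the section $\{x:(x,y)\in S\}$ is contained in the null set $N_\xi$ if $y\in N_\xi$, and equals $N$ if $y\notin N$. Hence $s=s(1-s)$, a contradiction.
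\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (i) implies (ii), and all three statements hold for discrete groups. Assume then that $G$ is not discrete. Any second countable open subgroup $G_0$ of $G$ is Polish, and its Haar measure has no atoms. So by \cite[Theorem 17.41]{Ke} there are Borel isomorphisms from $G_0$ onto $[0,1]$ and onto $[0,1]^2$ under which Haar null sets correspond to Lebesgue null sets.

Suppose that (iii) holds, with subgroup $G_0$, and let $\kappa=\max([G:G_0],\aleph_0)$, so that $\kappa<\addN$. Let $\mc C$ consist of all unions of at most $\kappa$ translates of analytic subsets of $G_0$. This class contains the Borel sets, and it is stable under addition because sums of analytic subsets of $G_0$ are analytic. Within a coset of $G_0$, a member of $\mc C$ is a union of at most $\kappa$ measurable sets. Some countable subfamily covers each of these sets up to a null set, and the union of these null sets is null since $\kappa<\addN$. So each member of $\mc C$ meets each coset in a measurable set. As a compact set meets only finitely many cosets, (i) follows.

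Now suppose that (iii) fails. We show that (ii) fails, considering two cases.

Assume first that $G$ is not metrizable. By \cite[Theorem 24.30]{HR} it has an open subgroup $\mb R^d\times H$ with $H$ compact, and $H$ cannot be metrizable. Let $A,B\subset H$ be given by Proposition \ref{prop:nonmet}. The sum of the Borel set $[0,1]^d\times A$ and the closed set $\{0\}\times B$ is $[0,1]^d\times(A+B)$. By projecting compact subsets to $H$, we see that this set and its complement in $[0,1]^d\times H$ both have inner measure $0$. So it is not Haar measurable.

Assume finally that $G$ is metrizable. A compactly generated open subgroup $G_0$ is then second countable, so its index is at least $\lambda=\addN$. Choose elements $g_\xi$, $\xi<\lambda$, in distinct cosets of $G_0$. Let $\psi:G_0\to[0,1]^2$ be a Borel isomorphism as above. With $N_\xi$ and $S$ as in Lemma \ref{lem:sierp}, put $S_\xi=N_\xi\times([0,1]\setminus N_\xi)$ and
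\[
A=\bigcup_{\xi<\lambda}\big(g_\xi+\psi^{-1}(S_\xi)\big),\qquad B=\{-g_\xi:\xi<\lambda\}.
\]
The set $B$ is closed, having at most one point in each coset of $G_0$.

To see that $A$ is Borel, identify the open set $\bigcup_\xi(g_\xi+G_0)$ with $\lambda\times G_0$, where $\lambda$ has the discrete topology. Every open subset of $\lambda\times[0,1]^2$ is a countable union of sets $J\times U$, with $J\subset\lambda$ and $U$ in a fixed countable base. Hence the map $\mathrm{id}\times\psi$ is Borel. The set $A$ is the preimage under this map of $\bigcup_\xi\{\xi\}\times S_\xi$, which is the intersection of a $G_\delta$ set and an $F_\sigma$ set. Thus $A$ is Borel. Since $(A+B)\cap G_0=\psi^{-1}(S)$, the set $A+B$ is not Haar measurable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Pl\"unnecke inequalities for countable abelian groups}, J. Reine Angew. Math. \textbf{730} (2017), 199--224.

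\bibitem{BuF} K. Bulinski and A. Fish, \emph{Pl\"unnecke inequalities for measure graphs with applications}, arXiv:1407.4174.

\bibitem{CGR} P. Candela, D. Gonz\'alez-S\'anchez and A. de Roton, \emph{A Pl\"unnecke-Ruzsa inequality in compact abelian groups}, Rev. Mat. Iberoam. \textbf{35} (2019); arXiv:1712.07615. Numbering refers to the arXiv version.

\bibitem{FMZ} M. Fradelizi, M. Madiman and A. Zvavitch, \emph{Sumset estimates in convex geometry}, arXiv:2206.01565.

\bibitem{Gr} J. T. Griesmer, \emph{An inverse theorem: when the measure of the sumset is the sum of the measures in a locally compact abelian group}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1797--1827.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis, Vol. I}, 2nd ed., Springer, 1979.

\bibitem{JT} Y. Jing and C.-M. Tran, \emph{A Cauchy-Davenport theorem for locally compact groups}, arXiv:2106.02924.

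\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kn} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

\bibitem{NNZ} C. Nair, A. Namayandeh and Z. Zhu, \emph{From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke}, arXiv:2610.11614.

\bibitem{Pe} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{Pl} H. Pl\"unnecke, \emph{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. \textbf{243} (1970), 171--183.

\bibitem{Ru} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{R89} I. Z. Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser. A \textbf{3} (1989), 97--109.

\bibitem{R97} I. Z. Ruzsa, \emph{The Brunn-Minkowski inequality and nonconvex sets}, Geom. Dedicata \textbf{67} (1997), 337--348.

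\bibitem{Tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\end{thebibliography}

\end{document}
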